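\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,longtable}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\ve}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\Relint}{Relint}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

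\title{A Knudsen--Mumford--Waterman theorem for Cayley sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if the normal fans of finitely many lattice polytopes are totally ordered by refinement, then the Cayley sum of suitable dilates of these polytopes has a regular unimodular flag triangulation. The Cayley directions are not dilated. The hypothesis holds for any finite set of ample line bundles on any projective toric variety. As applications, we obtain nondegenerate tropical complete intersections, squarefree quadratic Gr\"obner bases for multigraded section rings, and mixed polynomial systems which attain Bernstein's bound over the reals and over every local field. On the other hand, the theorem fails for two unimodular triangles with incomparable fans, and the moving lemma behind it fails for singular tropical curves.
\end{abstract}

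\maketitle
\tableofcontents

\section{Introduction}

Unimodular triangulations entered algebraic geometry through the semistable reduction theorem of Kempf--Knudsen--Mumford--Saint-Donat \cite{KKMS}. Its combinatorial core, due to Knudsen, Mumford and Waterman (KMW), says that every lattice polytope has a dilate with a regular unimodular triangulation. Haase--Paffenholz--Piechnik--Santos \cite{HPPS} made the dilation factor effective, and Liu \cite{Liu} showed that every sufficiently large factor works if one does not ask for regularity. In tropical language, the KMW theorem says that some power of any ample line bundle on a toric variety has a smooth tropical hypersurface.

For complete intersections the relevant object is the following. Let $M$ be a lattice and let $P_1,\dots,P_m\subset M_\R$ be lattice polytopes. Their \emph{Cayley sum} is
\[
\Cay(P_1,\dots,P_m):=\Conv\big(P_1\times\{e_1\},\dots,P_m\times\{e_m\}\big)\subset M_\R\times\R^m .
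\]
Regular triangulations of this polytope are the input to Sturmfels' patchworking of complete intersections \cite{StViro}. The unimodular ones give the nondegenerate tropical complete intersections of Bertrand--Bihan \cite{BB}. Replacing line bundles by their powers leads to
\begin{equation}\label{eq:intro}
\Cay(k_1P_1,\dots,k_mP_m).
\end{equation}
For $m\geq 2$ this polytope has lattice width one, however large the $k_i$ are. The KMW theorem therefore says nothing about it. Neither does the relative version of Adiprasito--Liu--Temkin \cite{ALT}, which alters the lattice of the base.

The problem of extending the KMW theorem to Cayley sums was taken up by Adiprasito--Liu--Pak--Temkin \cite{ALPT}, and theirs is the closest earlier work. They subdivide a real Minkowski combination $\sum\gamma_iP_i$ into products of dilated unimodular simplices and consider the consequences for Cayley polytopes. Such a subdivision controls families of polytopes near the chosen combination. They point out that it need not come from a unimodular triangulation of the Cayley sum of the given family. Indeed, some hypothesis on the family is needed: for two segments spanning a sublattice of index two, \eqref{eq:intro} never has a unimodular triangulation.

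For a prescribed family, results are known in special cases. Bertrand \cite{Bertrand} works with multiples of a single polytope. Curtis--Le--Lowen \cite{CLL} treat smooth combinatorial products of simplices, using the chimney construction of \cite{HPPS}. Codenotti--Santos \cite{CS} construct unimodular covers for two polygons with nested normal fans. To our knowledge, the existence of a unimodular triangulation of some polytope \eqref{eq:intro} was open even for two polytopes with the same normal fan.

We settle this problem for any number of polytopes in any dimension. Write $Q\preceq P$ if the normal fan of $P$ refines that of $Q$. A triangulation is \emph{quadratic} if it is regular, unimodular and flag.

\begin{theorem}[= Theorem \ref{thm:main}]\label{intro:main}
Let $P_1\preceq\dots\preceq P_m$ be lattice polytopes. There is an integer $k\geq1$ such that $\Cay(k_1P_1,\dots,k_mP_m)$ has a quadratic triangulation for all positive multiples $k_1,\dots,k_m$ of $k$.
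\end{theorem}

The polytopes need not be smooth, simple or full-dimensional. The theorem follows from a statement of Bertini type, in which the earlier polytopes and their triangulation are left untouched.

\begin{theorem}[= Theorem \ref{thm:extension}]\label{intro:extension}
Let $\CT$ be a regular unimodular triangulation of $\Cay(P_1,\dots,P_n)$ and let $P$ be a lattice polytope with $P_1+\dots+P_n\preceq P$. For some $k\geq 1$, $\CT$ extends to a regular unimodular triangulation of $\Cay(P_1,\dots,P_n,kP)$, which is flag if $\CT$ is.
\end{theorem}

Here are the consequences for toric varieties.

\begin{theorem}[see Corollaries \ref{cor:toric} and \ref{cor:roots}]\label{intro:apps}
Let $L_1,\dots,L_m$ be ample line bundles on a projective toric variety $X$. There is an integer $k\geq 1$ such that the following hold for all positive multiples $k_1,\dots,k_m$ of $k$.
\begin{enumerate}
\item The multigraded section ring of $L_1^{k_1},\dots,L_m^{k_m}$ is defined by a quadratic Gr\"obner basis with squarefree leading terms.
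\item If $m\leq\dim X$, there is a nondegenerate tropical complete intersection of multidegree $(L_1^{k_1},\dots,L_m^{k_m})$.
\item If $m=\dim X$, Bernstein's bound for this multidegree is attained over $\R$ and over every complete discretely valued field.
\end{enumerate}
\end{theorem}

When $X$ is smooth, the Cayley sums in question are smooth polytopes. It is a well-known open question whether every smooth polytope has a quadratic triangulation; see \cite{HH} for its current state. We do not settle that question. Theorem \ref{intro:main} answers it for the tautological polarization of $\mathbb{P}(L_1^{k_1}\oplus\dots\oplus L_m^{k_m})$ over an arbitrary smooth projective toric base.

The obstacle in the proof is the index of the sublattice spanned by a mixed cell, since neither dilation nor refinement changes it. We remove it by moving the last tropical hypersurface. The cells of the last polytope which are paired with a fixed cell $\Delta$ of the others form the graph of a piecewise affine function. All their indices are one exactly when this function has integer slopes, so we replace the graph by a nearby zigzag with integer slopes. To keep the subdivision regular, we split off from $P$ a small Minkowski summand homothetic to $P_1+\dots+P_n$. This thickens the graph in the directions of $\Delta$, and the zigzag is then realized by a barycentric subdivision with carefully placed vertices.

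Here is the plan. In \S\ref{sec:background} we recall the Cayley trick and introduce split pairs. In \S\ref{sec:flag} we prove an elementary refinement of the KMW theorem which is responsible for the flag property. The main construction is in \S\ref{sec:moving}. Theorems \ref{intro:main}--\ref{intro:apps} are deduced in \S\ref{sec:main}, and \S\ref{sec:examples} shows what goes wrong without our hypotheses.

\section*{AI Declaration}
This paper was written by an AI system. No proof relies on a computer calculation.

\section{Polyhedral Background}\label{sec:background}

This section fixes notation and recalls standard facts, for which our reference is \cite{DRS}. We discuss regular subdivisions in \S\ref{sub:regular}, the Cayley trick in \S\ref{sub:cayley}, and the lattice condition at the center of the paper in \S\ref{sub:split}.

Throughout, $M\cong\Z^d$ is a lattice with dual lattice $N$. Polytopes and subdivisions have rational vertices. For a polytope $F\subset M_\R$, we write $\lin F$ for the span of $F-F$ and put $M_F:=M\cap\lin F$. A lattice simplex is \emph{unimodular} if its edge vectors at a vertex are part of a basis of the lattice. A triangulation is \emph{flag} if every clique of its graph spans a simplex. The \emph{carrier} of a point in a subdivision is the cell containing that point in its relative interior.

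If $Q\preceq P$, then for all sufficiently small rational $\ve>0$ there is a polytope $R$ with
\begin{equation}\label{eq:summand}
P=R+\ve Q ;
\end{equation}
see \cite[\S15.1]{Grunbaum}.

\subsection{Tropical polynomials and regular subdivisions}\label{sub:regular}

By a \emph{tropical polynomial} we mean a function
\[
f:N_\R\to\R,\qquad f(x)=\max_{a\in A}\big(\la a,x\ra-c_a\big),
\]
where $A\subset M_\Q$ is finite and nonempty and $c_a\in\Q$. Note that the exponents are allowed to be rational. The Newton polytope is $\Newt f:=\Conv A$. We write $\del f(x)$ for the convex hull of the exponents attaining the maximum at $x$.

The polytopes $\del f(x)$ are the cells of the regular subdivision $\CS(f)$ of $\Newt f$ induced by the heights $c_a$, and we call them the \emph{cells of $f$}. If $\varphi$ is the convex function on $\Newt f$ defined by these heights, then $\del f(x)$ is the set of maximizers of $\la p,x\ra-\varphi(p)$. For rational $t>0$ we have
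\[
\del(f+g)(x)=\del f(x)+\del g(x),\qquad \del(tf)(x)=t\,\del f(x).
\]

\begin{lemma}[{\cite[\S2.3]{DRS}}]\label{lem:perturb}
Let $\CS$ be the regular subdivision defined by a convex piecewise affine function $\varphi$. Let $A$ be a finite set of points containing the vertices of $\CS$, and let $h:A\to\Q$. For small $\delta>0$, the heights $\varphi+\delta h$ on $A$ induce the refinement of $\CS$ in which each cell $C$ is subdivided by the heights $h|_{A\cap C}$.
\end{lemma}

For instance, let $q$ be a rational point, let $A$ consist of $q$ and the vertices, and let $h$ be $-1$ at $q$ and $0$ elsewhere. This gives the \emph{stellar subdivision} at $q$. It replaces each cell containing $q$ by the pyramids with apex $q$ over its faces not containing $q$.

We use the KMW theorem in the following form.

\begin{theorem}[{\cite[Chapter III]{KKMS}, \cite[\S4]{HPPS}}]\label{thm:KMW}
If $\CS$ is a regular subdivision of a polytope, then for some integer $k\geq1$ the dilate $k\CS$ is refined by a regular unimodular triangulation.
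\end{theorem}

\subsection{The Cayley trick}\label{sub:cayley}

Let $f_1,\dots,f_m$ be tropical polynomials with Newton polytopes $P_1,\dots,P_m$. Placing the heights of $f_i$ on the layer $P_i\times\{e_i\}$ defines a regular subdivision $\CS(f_1,\dots,f_m)$ of $\Cay(P_1,\dots,P_m)$. We need the following facts; see \cite{HRS} or \cite[\S9.2]{DRS}.

\begin{enumerate}
\item[(C1)] The cells of $\CS(f_1,\dots,f_m)$ are the Cayley sums of the families $(\del f_i(x))_{i\in I}$, for $x\in N_\R$ and nonempty $I\subset\{1,\dots,m\}$. Every regular subdivision whose vertices lie on the layers arises in this way.
\item[(C2)] If $g=\sum f_i$, then $\del g(x)\subset\del g(x')$ if and only if $\del f_i(x)\subset\del f_i(x')$ for all $i$. In particular, a cell of $g$ determines its summands.
\item[(C3)] $\Cay(S_1,\dots,S_m)$ is a unimodular simplex for $M\oplus\Z^m$ if and only if each $S_i$ is a unimodular simplex and the sum $M_{S_1}+\dots+M_{S_m}$ is direct and saturated in $M$.
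\end{enumerate}

\subsection{Transversal and split pairs}\label{sub:split}

\begin{definition}
A pair of polytopes $(F,\sigma)$ is \emph{transversal} if $\lin F\cap\lin\sigma=0$. It is \emph{split} if in addition $M_F\oplus M_\sigma$ is saturated in $M$.

The \emph{mixed cells} of two tropical polynomials $(g,f)$ are the pairs $(\del g(x),\del f(x))$ for $x\in N_\R$. We call $(g,f)$ transversal, or split, if all its mixed cells are.
\end{definition}

\begin{example}\label{ex:running}
In $\Z^2$, take $\Delta=[0,(1,0)]$ and $\sigma=[0,(1,2)]$. This pair is transversal, but $M_\Delta\oplus M_\sigma$ has index two. The index is the same for all dilates and all subsegments of $\Delta$ and $\sigma$. We return to this pair in Example \ref{ex:zigzag}.
\end{example}

\begin{lemma}\label{lem:subsplit}
Suppose that $L_1\oplus L_2$ is a saturated sublattice of $M$, that $\lin F\subset (L_1)_\R$ and that $\lin\sigma\subset(L_2)_\R$. Then $(F,\sigma)$ is split.
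\end{lemma}
\begin{proof}
Each $L_i$ is saturated in $M$. Hence $M_F$ and $M_\sigma$ are direct summands of $L_1$ and $L_2$, and $M_F\oplus M_\sigma$ is a direct summand of $M$.
\end{proof}

In particular, splitness passes to subpolytopes. Note also that $(F,\sigma)$ is transversal exactly when $\Cay(F,\sigma)$ is the join of $F$ and $\sigma$. So if $(F,\sigma)$ is a mixed cell of a transversal pair $(g,f)$, then so is $(F',\sigma')$ for all nonempty faces $F'$ of $F$ and $\sigma'$ of $\sigma$.

\begin{lemma}\label{lem:refine}
Let $(g,f)$ be transversal and let $\CT$ be a regular subdivision of $\Newt f$ refining $\CS(f)$. There is a tropical polynomial $f'$ with $\CS(f')=\CT$ and the following property. The mixed cells of $(g,f')$ are exactly the pairs $(F,\sigma')$ with $\sigma'\in\CT$ and $\sigma'\subset\sigma$ for some mixed cell $(F,\sigma)$ of $(g,f)$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:perturb} to $\CS(g,f)$, taking $h$ to be zero on the first layer and a system of heights for $\CT$ on the second. Each cell $\Cay(F,\sigma)$ is a join, so $h$ subdivides it into the joins of $F$ with the cells of $\CT$ contained in $\sigma$.
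\end{proof}

\section{Flag refinements}\label{sec:flag}

In this section we strengthen Theorem \ref{thm:KMW} for a single polytope. We describe a doubling operation in \S\ref{sub:double} and iterate it in \S\ref{sub:separate}.

\subsection{Doubling}\label{sub:double}

Let $\CT$ be a regular unimodular triangulation of a lattice polytope $P$, with a total order on its vertices. Every lattice point of $2P$ is uniquely a sum $a+b$, where $a\leq b$ are vertices of a common simplex. We label this point by the interval $[a,b]$. The next lemma is a lattice version of Walker's interval subdivision \cite{Walker}.

\begin{lemma}\label{lem:double}
There is a regular unimodular triangulation $\CT'$ refining $2\CT$ whose simplices are the chains of nested intervals with all endpoints in one simplex of $\CT$. If $\CK$ is a flag subcomplex of $\CT$, then the restriction of $\CT'$ to $2\CK$ is flag.
\end{lemma}
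\begin{proof}
Choose rational numbers $t_a$ which increase strictly with $a$, and apply Lemma \ref{lem:perturb} to $2\CT$ with $h(a+b)=t_at_b$. Let $\tau$ be a simplex with vertices $v_0<\dots<v_r$. If two intervals with endpoints in $\tau$ are not nested, we may write them as $[a,b]$ and $[a',b']$ with $a<a'$ and $b<b'$. Then
\[
h(a+b')+h(a'+b)-h(a+b)-h(a'+b')=(t_a-t_{a'})(t_{b'}-t_b)<0 .
\]
So the vertices of each cell in $2\tau$ form a chain.

Along a maximal chain, the differences of consecutive points are the vectors $\pm(v_j-v_{j-1})$, with each $j$ occurring once. Thus a maximal chain spans a unimodular $r$-simplex. There are $2^r$ maximal chains and $2\tau$ has normalized volume $2^r$, so all of them occur.

Finally, a clique in the restriction to $2\CK$ is a chain of intervals whose endpoints are pairwise equal or adjacent in $\CK$. If $\CK$ is flag, these endpoints span a simplex of $\CK$.
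\end{proof}

\subsection{Separating carriers}\label{sub:separate}

\begin{proposition}\label{prop:flag}
Let $\CS$ be a regular subdivision of a polytope. For some $k\geq1$, $k\CS$ is refined by a quadratic triangulation in which every simplex is contained in the $k\CS$-carrier of one of its vertices.
\end{proposition}
\begin{proof}
By Theorem \ref{thm:KMW} we may assume that $\CS$ is a regular unimodular triangulation, since refining $\CS$ only makes carriers smaller. For a point $p$ in a dilate of $\CS$, let $\supp p$ be the set of vertices of $\CS$ which span its carrier. Given distinct vertices $v,w$ of $\CS$, call $p$ \emph{of type $v$} if $\supp p$ contains $v$ but not $w$. Define \emph{type $w$} symmetrically. An edge is \emph{$(v,w)$-bad} if it joins a point of type $v$ to a point of type $w$.

Let $\CT$ be a regular unimodular triangulation refining a dilate of $\CS$. Order its vertices so that those of type $v$ come first and those of type $w$ come last, and form $\CT'$ as in Lemma \ref{lem:double}. We have $\supp(a+b)=\supp a\cup\supp b$. So if $[a,b]$ has type $v$, then $a$ has type $v$ and $b$ does not have type $w$. If $[a',b']$ has type $w$, then $b'$ has type $w$ and $a'$ does not have type $v$. In this situation $a<a'$ and $b<b'$, and the intervals are not nested. Hence $\CT'$ has no $(v,w)$-bad edge.

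This property survives further dilation and refinement. Indeed, a simplex of $\CT'$ which contains a point of type $v$ has a vertex of type $v$, and likewise for $w$.

Starting from $\CS$, perform one such doubling for each pair $\{v,w\}$. In the resulting triangulation the supports of adjacent vertices are comparable under inclusion. So every clique lies in the carrier of one of its vertices, which gives the last assertion. By Lemma \ref{lem:double}, the restriction of the triangulation to each dilated simplex of $\CS$ is flag. Hence every clique spans a simplex.
\end{proof}

\section{A moving lemma for split pairs}\label{sec:moving}

The goal of this section is the following statement.

\begin{proposition}\label{prop:moving}
Suppose that $\CS(f_1,\dots,f_n)$ is a unimodular triangulation, put $g=f_1+\dots+f_n$, and let $P$ be a polytope with $\Newt g\preceq P$. There is a tropical polynomial $f$ with $\Newt f=P$ such that:
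\begin{enumerate}
\item $(g,f)$ is split;
\item for each cell $\tau$ of $f$ there is a largest cell $F$ of $g$ for which $(F,\tau)$ is a mixed cell.
\end{enumerate}
\end{proposition}

The proof has three ingredients. In \S\ref{sub:derived} we describe a family of regular subdivisions whose vertices can be moved freely. In \S\ref{sub:centers} and \S\ref{sub:sheets} we decide where to put these vertices. We combine the three in \S\ref{sub:proof}.

\subsection{Derived subdivisions}\label{sub:derived}

Let $g$ and $\rho$ be arbitrary tropical polynomials, let $\ve>0$ be rational, and put $u=\rho+\ve g$. By (C2), each cell $\kappa=\del u(x)$ determines the mixed cell $(F(\kappa),\sigma(\kappa)):=(\del g(x),\del\rho(x))$. We have
\[
\kappa=\sigma(\kappa)+\ve F(\kappa),
\]
and both $F(\kappa)$ and $\sigma(\kappa)$ are monotone in $\kappa$.

\begin{lemma}\label{lem:derived}
Choose a rational point $q_\kappa\in\Relint\kappa$ for every cell $\kappa$ of $u$. There is a tropical polynomial $f$ with $\Newt f=\Newt u$ such that the mixed cells of $(g,f)$ are exactly the pairs
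\[
\big(\Delta,\ \Conv(q_{\kappa_0},\dots,q_{\kappa_s})\big),
\]
where $\kappa_0\subsetneq\dots\subsetneq\kappa_s$ are cells of $u$ and $\Delta$ is a nonempty face of $F(\kappa_0)$. Moreover, $(g,f)$ is transversal.
\end{lemma}
\begin{proof}
The cells of $\CS(g,u)$ are the cells of $g$ in the first layer, the cells of $u$ in the second layer, and the polytopes $C_\kappa:=\Cay(F(\kappa),\kappa)$. Perform stellar subdivisions at the points $q_\kappa$ of the second layer with $\dim\kappa>0$, in order of non-increasing dimension. No height in the first layer changes. By Lemma \ref{lem:perturb} and (C1), the result is $\CS(g,f)$ for some $f$ with $\Newt f=\Newt u$.

We claim that its cells inside $C_\kappa$ are the faces of the iterated pyramids
\begin{equation}\label{eq:pyramid}
F(\kappa_0)*q_{\kappa_0}*\dots*q_{\kappa_s},\qquad \kappa_0\subsetneq\dots\subsetneq\kappa_s\subset\kappa .
\end{equation}
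If $\kappa$ is a point, then so is $F(\kappa)$, and the claim is clear. Otherwise, note that $q_{\kappa'}\in C_\kappa$ only if $\kappa'\subset\kappa$. So $C_\kappa$ is untouched until $q_\kappa$ is used. It is then replaced by the pyramids with apex $q_\kappa$ over the faces of $F(\kappa)$ and over the faces of the $C_{\kappa'}$ with $\kappa'\subsetneq\kappa$. A later point which lies in one of these pyramids lies in its base. Stellar subdivision of a pyramid at a point of its base gives the pyramid over the stellar subdivision of the base. The claim follows by induction on $\dim\kappa$.

By (C1) this gives the list of mixed cells. The polytope \eqref{eq:pyramid} has dimension $\dim F(\kappa_0)+s+1$. It is therefore the join of its two layers, which proves transversality.
\end{proof}

\subsection{Centers of cells}\label{sub:centers}

The next lemma is the only place in this section where unimodularity is used.

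\begin{lemma}\label{lem:centers}
Let $g$ be as in Proposition \ref{prop:moving}. There are rational points $b_F\in\Relint F$, one for each cell $F$ of $g$, with the following property. For every chain of cells $F_0\subset\dots\subset F_s$ there is a sublattice $L$ with
\[
M_{F_s}=M_{F_0}\oplus L\qquad\text{and}\qquad b_{F_j}-b_{F_0}\in L_\R\ \text{ for all } j .
\]
\end{lemma}
\begin{proof}
Totally order the vertices of each $\CS(f_i)$ and put $\theta=1/(d+1)$. For a simplex of $\CS(f_i)$ with vertex set $S$, define
\[
b_S:=(1-\theta|S|)\min S+\theta\sum_{v\in S}v .
\]
Since $|S|\leq d+1$, this point lies in the relative interior of the simplex. If $S'=S\sqcup\{w\}$ is also the vertex set of a simplex, then
\[
b_{S'}-b_S=\begin{cases}\theta\,(w-\min S)&\text{if } w>\min S,\\ (1-\theta|S|)(w-\min S)&\text{if } w<\min S.\end{cases}
\]
For a cell $F=S_1+\dots+S_n$ of $g$, set $b_F:=\sum b_{S_i}$.

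By (C3), $F$ is a product of simplices and $M_F=\bigoplus M_{S_i}$. If $F$ is a facet of a cell $F'$, then $F'$ is obtained by adding one vertex $w$ to one $S_i$. The vector $z=w-\min S_i$ satisfies $M_{F'}=M_F\oplus\Z z$ and $b_{F'}-b_F\in\R z$. Now refine the given chain to a maximal chain from $F_0$ to $F_s$, and let $L$ be generated by the vectors $z$ of its steps.
\end{proof}

\subsection{Straightening sheets}\label{sub:sheets}

\begin{definition}
Let $(g,\rho)$ be transversal and let $\Delta$ be a cell of $g$. The \emph{sheet} of $\Delta$ and its \emph{rim} are
\[
Z_\Delta:=\bigcup_{\Delta\subset\del g(x)}\del\rho(x),\qquad Z^0_\Delta:=\bigcup_{\Delta\subsetneq\del g(x)}\del\rho(x).
\]
\end{definition}

We say that a hyperplane \emph{cuts} a polytope if the polytope has points strictly on both sides of it.

\begin{lemma}\label{lem:straighten}
Suppose that $(g,\rho)$ is transversal and that all its mixed cells $(F,\sigma)$ with $F\supsetneq\Delta$ are split. Let $U$ be a neighborhood of $0$ in $\lin\Delta$. Then there are a map $\eta:Z_\Delta\to U$ and finitely many rational hyperplanes such that:
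\begin{enumerate}
\item $\eta$ vanishes on $Z_\Delta^0$;
\item if a polytope $\sigma$ lies in a cell of $\rho$ contained in $Z_\Delta$ and is cut by none of the hyperplanes, then $\eta$ is a rational affine map on $\sigma$ and the pair $\big(\Delta,(\mathrm{id}+\eta)(\sigma)\big)$ is split.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $M=M_\Delta\oplus M'$, choose bases of both summands, and use the corresponding $\ell^\infty$ norms. Let $\pi$ be the projection to $M'_\R$.

We first show that $\pi$ is injective on $Z_\Delta$. Let $p\in\del\rho(x)$ and $p'\in\del\rho(x')$, where $\Delta\subset\del g(x)\cap\del g(x')$ and $p-p'\in\lin\Delta$. The functionals $x$ and $x'$ agree on $\lin\Delta$. If $\varphi$ is the convex function attached to $\rho$, the two nonnegative numbers
\[
\la p-p',x\ra-\varphi(p)+\varphi(p')\quad\text{and}\quad\la p'-p,x'\ra-\varphi(p')+\varphi(p)
\]
therefore sum to zero. Hence $p'\in\del\rho(x)$, and transversality gives $p=p'$.

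Thus $Z_\Delta$ is the graph of a function $s:\Omega\to\lin\Delta$, where $\Omega=\pi(Z_\Delta)$. This function is rational affine on the image of each cell. Being piecewise affine on a compact polyhedral set, it is Lipschitz. Fix an integer Lipschitz constant $\Lambda\geq1$.

Let $\sigma=\del\rho(x)$ with $\del g(x)\supsetneq\Delta$, and put $T=\pi(\sigma)$. The pair $(\Delta,\sigma)$ is split, so $\pi$ maps $M_\sigma$ isomorphically onto a direct summand of $M'$. Hence $s|_T$ extends to a rational affine map $\alpha_T:M'_\R\to\lin\Delta$ with integer linear part. The function $\dist(\cdot,T)$ is a maximum of finitely many rational affine functions. Choose a positive integer $\Lambda_T$ which clears the denominators of their linear parts and is a Lipschitz constant for $s-\alpha_T$ on $\Omega$.

Next let $Y$ be a nonempty finite set of rational points of $\Omega$. For $T=\{y\}$ with $y\in Y$, let $\alpha_T$ be the constant map $s(y)$ and let $\Lambda_T=\Lambda$. Adapting McShane's extension formula \cite{McShane}, define $s'$ coordinatewise by
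\[
s'_i:=\min_T\big(\alpha_{T,i}+\Lambda_T\dist(\cdot,T)\big),
\]
where $T$ runs over the sets of both kinds. On $\Omega$, each term is at least $s_i$, with equality on $T$. Therefore $s'=s$ on $\pi(Z^0_\Delta)$, and
\[
s_i\leq s'_i\leq s_i+2\Lambda\dist(\cdot,Y)\quad\text{on }\Omega .
\]
For $Y$ sufficiently dense, $\eta:=(s'-s)\circ\pi$ takes values in $U$ and satisfies (1).

Each $s'_i$ is built by minima and maxima from finitely many rational affine functions with integer linear parts. Take the hyperplanes on which two of these functions with different linear parts agree, and pull them back along $\pi$. If $\sigma$ is as in (2), then on $\pi(\sigma)$ the map $s'$ equals a single rational affine map with integer linear part $\ell:M'\to M_\Delta$. So $\eta$ is rational affine on $\sigma$, and $(\mathrm{id}+\eta)(\sigma)$ is parallel to the real span of the graph of $\ell$. This graph is a complement to $M_\Delta$ in $M$, so Lemma \ref{lem:subsplit} applies.
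\end{proof}

\begin{example}\label{ex:zigzag}
For the pair of Example \ref{ex:running}, $\sigma$ is the graph of $s(y)=y/2$ on $[0,2]$. With $\Lambda=1$ we get $s'(y)=\min_{y_0\in Y}(y_0/2+|y-y_0|)$. Its graph is a zigzag with edge directions $(1,1)$ and $(-1,1)$, and each of these forms a lattice basis with $(1,0)$.
\end{example}

\subsection{Proof of the moving lemma}\label{sub:proof}

\begin{proof}[Proof of Proposition \ref{prop:moving}]
Put $Q=\Newt g$. By \eqref{eq:summand} we can write $P=R+(d+1)\ve Q$ with $\ve>0$ rational. Fix points $b_F$ as in Lemma \ref{lem:centers}. For $e=d+1,d,\dots,1$ we construct a tropical polynomial $\rho_e$, as an output of Lemma \ref{lem:derived}, such that
\begin{enumerate}
\item[(a)] $\Newt\rho_e=R+(d+2-e)\ve Q$;
\item[(b)] every mixed cell $(\Delta,\tau)$ of $(g,\rho_e)$ with $\dim\Delta\geq e$ is split.
\end{enumerate}
In particular each pair $(g,\rho_e)$ will be transversal. To obtain $\rho_{d+1}$, apply Lemma \ref{lem:derived} to any $\rho$ with Newton polytope $R$ and any points $q_\kappa$. Condition (b) is then vacuous.

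Suppose that $\rho_{e+1}$ has been constructed. For each $e$-dimensional cell $\Delta$ of $g$, apply Lemma \ref{lem:straighten} to $(g,\rho_{e+1})$ with $U=\ve(\Relint\Delta-b_\Delta)$. Call the resulting map $\eta_\Delta$. Below, sheets and rims always refer to $(g,\rho_{e+1})$.

Cut $\CS(\rho_{e+1})$ by all the hyperplanes obtained in this way. The result is again regular, since we may add the absolute values of their equations to the convex function. Let $\rho$ be the tropical polynomial given by Lemma \ref{lem:refine} for this subdivision. For a cell $\kappa=\sigma+\ve F$ of $\rho+\ve g$, let $p_\sigma$ be the average of the vertices of $\sigma$ and set
\[
q_\kappa:=\begin{cases}p_\sigma+\ve b_F+\eta_F(p_\sigma)&\text{if }\dim F=e,\\ p_\sigma+\ve b_F&\text{otherwise.}\end{cases}
\]
This is defined because $\sigma\subset Z_F$. By the choice of $U$, it is a rational point of $\Relint\kappa$. Let $\rho_e$ be the output of Lemma \ref{lem:derived} for these points. Then (a) holds.

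To verify (b), let $(\Delta,\tau)$ be a mixed cell of $(g,\rho_e)$ with $\dim\Delta\geq e$. Then $\tau=\Conv(q_{\kappa_0},\dots,q_{\kappa_s})$ with $\kappa_j=\sigma_j+\ve F_j$, where
\[
\sigma_0\subset\dots\subset\sigma_s\qquad\text{and}\qquad\Delta\subset F_0\subset\dots\subset F_s .
\]

Suppose first that $\dim F_s=e$. Then all $F_j$ equal $\Delta$, and $\tau$ is contained in $\ve b_\Delta+(\mathrm{id}+\eta_\Delta)(\sigma_s)$. So $(\Delta,\tau)$ is split by Lemma \ref{lem:straighten}(2).

Suppose instead that $\dim F_s>e$. If $\dim F_j=e$ for some $j$, then
\[
p_{\sigma_j}\in\sigma_s\subset Z_{F_s}\subset Z^0_{F_j},
\]
so $\eta_{F_j}(p_{\sigma_j})=0$. Hence $q_{\kappa_j}=p_{\sigma_j}+\ve b_{F_j}$ for all $j$. With $L$ as in Lemma \ref{lem:centers}, this gives
\[
\lin\tau\subset L_\R+\lin\sigma_s .
\]
The pair $(F_s,\sigma_s)$ is split, by (b) for $\rho_{e+1}$ and Lemma \ref{lem:refine}. Therefore the lattice
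\[
M_{F_s}\oplus M_{\sigma_s}=M_{F_0}\oplus(L\oplus M_{\sigma_s})
\]
is saturated, and Lemma \ref{lem:subsplit} shows that $(\Delta,\tau)$ is split. This completes the induction.

Put $f=\rho_1$, so that $\Newt f=P$. A pair whose first member is a point is always split, so (1) follows from (b). By Lemma \ref{lem:derived}, the largest cell paired with $\Conv(q_{\kappa_0},\dots,q_{\kappa_s})$ is $F(\kappa_0)$, which proves (2).
\end{proof}

\section{Triangulations of nested Cayley sums}\label{sec:main}

We prove the two main theorems in \S\ref{sub:main} and derive their consequences in \S\ref{sub:apps}.

\subsection{The main theorems}\label{sub:main}

\begin{theorem}\label{thm:extension}
Let $\CT$ be a regular unimodular triangulation of $\Cay(P_1,\dots,P_n)$ and let $P$ be a lattice polytope with $P_1+\dots+P_n\preceq P$. For some $k\geq 1$, $\CT$ extends to a regular unimodular triangulation of $\Cay(P_1,\dots,P_n,kP)$, which is flag if $\CT$ is.
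\end{theorem}
\begin{proof}
All lattice points of a Cayley sum lie on its layers, so $\CT=\CS(f_1,\dots,f_n)$ by (C1). Put $g=\sum f_i$ and take $f$ from Proposition \ref{prop:moving}. Proposition \ref{prop:flag}, applied to $\CS(f)$, gives an integer $k$ and a quadratic triangulation $\CT'$ of $kP$. Apply Lemma \ref{lem:refine} to $(g,kf)$ and $\CT'$ to obtain $f'$. We show that $\CS(f_1,\dots,f_n,f')$ has the required properties. It is regular and restricts to $\CT$.

Each of its cells is a face of some $\Cay(S_1,\dots,S_n,\tau')$. Here $\Cay(S_1,\dots,S_n)$ is a simplex of $\CT$, and $\tau'$ is a simplex of $\CT'$ contained in $k\tau$ for a mixed cell $(\sum S_i,\tau)$ of $(g,f)$. Since that mixed cell is split, so is $(\sum S_i,\tau')$. By (C3), the cell is a unimodular simplex.

Now suppose that $\CT$ is flag. Let $V\sqcup W$ be a clique, where $V$ consists of vertices of $\CT$ and $W$ of vertices of $\CT'$. If $W$ is empty, then $V$ spans a simplex of $\CT$. Otherwise $W$ spans a simplex $\tau'$ of $\CT'$. By Proposition \ref{prop:flag}, there is $p\in W$ whose carrier $k\tau$ in $k\CS(f)$ contains $\tau'$. Let $F=S_1+\dots+S_n$ be the largest cell of $g$ paired with $\tau$.

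Let $v\in V$ lie in the $i$th layer. As $v$ is adjacent to $p$, there is $x$ with $v\in\del f_i(x)$ and $p\in\del f'(x)$. By Lemma \ref{lem:refine}, $p\in k\tau_1$ for some mixed cell $(\del g(x),\tau_1)$ of $(g,f)$. Then $\tau$ is a face of $\tau_1$, so $(\del g(x),\tau)$ is a mixed cell too. Thus $\del g(x)\subset F$, and (C2) gives $v\in S_i$.

Finally, $(F,\tau')$ is a mixed cell of $(g,f')$. So $\Cay(S_1,\dots,S_n,\tau')$ is a simplex of our triangulation, and it contains $V\sqcup W$.
\end{proof}

To vary the dilation factors independently, we use the standard triangulation of a dilated simplex.

\begin{lemma}\label{lem:dilate}
If $\Cay(P_1,\dots,P_m)$ has a quadratic triangulation, then so does $\Cay(c_1P_1,\dots,c_mP_m)$ for all positive integers $c_i$.
\end{lemma}
\begin{proof}
By symmetry it suffices to dilate $P_m$ by a factor $c$. Write the given triangulation as $\CT=\CS(f_1,\dots,f_m)$ and order the vertices of $\CS(f_m)$. On each dilated simplex of $\CS(f_m)$, use barycentric coordinates with sum $c$, and cut along the hyperplanes where a sum of consecutive coordinates is an integer. This gives a regular unimodular refinement of $c\,\CS(f_m)$ which is flag on each dilated simplex \cite[\S4]{HPPS}.

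Apply Lemma \ref{lem:refine} to $(f_1+\dots+f_{m-1},cf_m)$ and this refinement. By (C3) we obtain a regular unimodular triangulation of $\Cay(P_1,\dots,P_{m-1},cP_m)$. It refines $\CS(f_1,\dots,f_{m-1},cf_m)$, which is a triangulation combinatorially isomorphic to $\CT$.

Given a clique of the finer triangulation, consider the carriers of its points in the coarser one. Their vertices are pairwise equal or adjacent, so they span a simplex. The clique lies in this simplex, which is triangulated as the join of a simplex and a flag complex. Hence the clique is a face.
\end{proof}

\begin{theorem}\label{thm:main}
Let $P_1\preceq\dots\preceq P_m$ be lattice polytopes. There is an integer $k\geq1$ such that $\Cay(k_1P_1,\dots,k_mP_m)$ has a quadratic triangulation for all positive multiples $k_1,\dots,k_m$ of $k$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:flag}, some dilate $l_1P_1$ has a quadratic triangulation. Suppose that $\Cay(l_1P_1,\dots,l_nP_n)$ has one, with $n<m$. The sum $l_1P_1+\dots+l_nP_n$ has the same normal fan as $P_n$, so Theorem \ref{thm:extension} applies with $P=P_{n+1}$. By induction we obtain a quadratic triangulation of some $\Cay(l_1P_1,\dots,l_mP_m)$. Take $k=l_1\cdots l_m$ and apply Lemma \ref{lem:dilate}.
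\end{proof}

\subsection{Applications}\label{sub:apps}

The simplex underlying a Cayley sum can be replaced by a more general base. Let $B\subset\R^r$ be a lattice polytope. Call a polytope
\[
P=\{(p,b) : b\in B,\ p\in P_b\}\subset M_\R\times\R^r
\]
a \emph{bundle} over $B$ if its fibers $P_b$ have a common normal fan, depend Minkowski-affinely on $b$, and are lattice polytopes for $b\in B\cap\Z^r$.

\begin{corollary}
Let $P$ be a bundle over $B$, and suppose that $B$ has a quadratic triangulation. For some $k\geq1$, the fiberwise dilate $\{(kp,b):(p,b)\in P\}$ has a quadratic triangulation.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:main} to the fibers over all lattice points of $B$. Let $h$ be heights for the resulting triangulation $\CT$. The triangulation of $B$ pulls back to a regular subdivision of the fiberwise dilate. Over a simplex $S$, its cell is lattice equivalent to the Cayley sum of the $kP_b$, with $b$ a vertex of $S$. This is a face of the Cayley sum triangulated by $\CT$. Refining by $h$ as in Lemma \ref{lem:perturb} therefore gives a regular unimodular triangulation which is flag over each $S$. A clique projects to a clique of $B$, so it lies over a single simplex.
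\end{proof}

\begin{corollary}\label{cor:toric}
Let $L_1,\dots,L_m$ be ample line bundles on a projective toric variety $X$, with polytopes $P_1,\dots,P_m$. Let $k_1,\dots,k_m$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item The ring $\bigoplus_{a\in\Z_{\geq0}^m}H^0\big(X,L_1^{k_1a_1}\otimes\dots\otimes L_m^{k_ma_m}\big)$ is generated in total degree one. Its defining ideal has a quadratic Gr\"obner basis with squarefree leading terms.
\item There are smooth tropical hypersurfaces with Newton polytopes $k_iP_i$ such that every subfamily meets transversally with all multiplicities one.
\end{enumerate}
\end{corollary}
\begin{proof}
The $P_i$ all have the fan of $X$ as normal fan, so Theorem \ref{thm:main} applies. The ring in (1) is the semigroup ring of the lattice points in the cone over $\Cay(k_1P_1,\dots,k_mP_m)$. A regular unimodular triangulation shows that it is generated in degree one. The Stanley--Reisner ideal of the triangulation is an initial ideal of the toric ideal \cite[Chapter 8]{StBook}, and it is quadratic because the triangulation is flag. Statement (2) is the tropical form of (C1) and (C3).
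\end{proof}

Bernstein's theorem bounds the number of isolated roots in the torus of $d$ Laurent polynomials in $d$ variables by the mixed volume of their Newton polytopes. Sturmfels \cite{StReal} observed that a regular unimodular triangulation lets one attain this bound over $\R$ for unmixed systems. His argument now applies to mixed systems.

\begin{corollary}\label{cor:roots}
Let $P_1\preceq\dots\preceq P_d$ be lattice polytopes in $\R^d$ and let $k_1,\dots,k_d$ be as in Theorem \ref{thm:main}. Let $K$ be $\R$ or a complete discretely valued field. There are Laurent polynomials over $K$ with Newton polytopes $k_iP_i$ whose number of nondegenerate common roots in $(K^\times)^d$ equals the mixed volume of $k_1P_1,\dots,k_dP_d$.
\end{corollary}
\begin{proof}
Write the triangulation as $\CS(f_1,\dots,f_d)$, with integer heights $c_{i,a}$ on the lattice points $a$ of $k_iP_i$. Put $G_i=\sum_a t^{c_{i,a}}z^a$.

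Consider the points $x$ at which every $\del f_i(x)$ is an edge $[a_i,a_i']$. The mixed volume is the sum over these $x$ of $|\det(a_1'-a_1,\dots,a_d'-a_d)|$ \cite{HS}. Each determinant has absolute value one. So the number of such $x$ is the mixed volume, and each of them lies in $N$.

Substitute $z^a=t^{-\la a,x\ra}w^a$, and use $y_i=w^{a_i'-a_i}$ as coordinates on the torus. Then
\[
t^{f_i(x)}w^{-a_i}G_i\ \in\ 1+y_i+t\,\Z[t,y_1^{\pm1},\dots,y_d^{\pm1}] .
\]
At $t=0$ this system has the nondegenerate root $y=(-1,\dots,-1)$. If $K$ is discretely valued, take $t$ to be a uniformizer and apply Hensel's lemma. If $K=\R$, take $t>0$ small and apply the implicit function theorem. Roots coming from different $x$ have different orders in $t$, so they are distinct.
\end{proof}

\section{Examples and counterexamples}\label{sec:examples}

We close by testing the two hypotheses used above: the nesting of the normal fans, and the unimodularity of the subdivision which is kept fixed.

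\subsection{Incomparable normal fans}

The segments of Example \ref{ex:running} are lower-dimensional, and one might hope that this is the only difficulty. It is not.

\begin{proposition}
Let $P_1=\Conv(0,(1,0),(1,1))$ and $P_2=\Conv(0,(1,3),(1,4))$. Both are unimodular triangles, but $\Cay(k_1P_1,k_2P_2)$ has no unimodular triangulation for any $k_1,k_2\geq1$.
\end{proposition}
\begin{proof}
Given such a triangulation, every lattice point of $k_1P_1+k_2P_2$ would be the sum of a lattice point of $k_1P_1$ and one of $k_2P_2$. The point $(1,2)=\frac12(1,1)+\frac12(1,3)$ lies in $k_1P_1+k_2P_2$. In a lattice decomposition of it, one summand has first coordinate zero and is therefore the origin. But $(1,2)$ lies in neither $k_1P_1$ nor $k_2P_2$.
\end{proof}

Triangulations restrict to faces, so the conclusion of Theorem \ref{thm:main} also fails for $(P_1,P_2,P_1+P_2)$. It is thus not enough that one fan refine all the others.

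\subsection{A singular curve with no split partner}

The conclusion of Proposition \ref{prop:moving} makes sense for an arbitrary tropical polynomial $g$. Convexity makes it false in that generality, for every choice of $P$.

\begin{proposition}
Let $g$ be the support function of the square $Q=[0,(1,2)]+[0,(2,-1)]$. If $f$ is a tropical polynomial and $(g,f)$ is split, then $\Newt f$ is a point.
\end{proposition}
\begin{proof}
Identify $M$ and $N$ with $\Z^2$ and use the Euclidean norm. Since $\del g(0)=Q$, the cell $\del f(0)$ is a vertex $p$. Suppose that $\Newt f$ is not a point, and let $v_1,\dots,v_l$ be the primitive directions of the edges of $\CS(f)$ at $p$. Then
\[
D:=\{x:p\in\del f(x)\}=\{x:\la v_j,x\ra\leq\alpha_j\text{ for all }j\}
\]
with all $\alpha_j>0$. If $x\in D$ and $\la v_j,x\ra=\alpha_j$, then $\del f(x)$ contains the $j$th edge.

Let $r=\min_j\alpha_j/|v_j|$, attained at $j_0$. The primitive outer normals of $Q$ are $\pm(1,2)$ and $\pm(2,-1)$. One of them, say $\nu$, makes an angle of at most $\pi/4$ with $v_{j_0}$. So the ray through $\nu$ leaves $D$ at a point $x=t\nu$ with $|x|\leq\sqrt2\,r$. At this point $\la v_j,x\ra=\alpha_j$ for some $j$, and $\alpha_j\geq r|v_j|\geq r$. Therefore
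\[
\la v_j,\nu\ra=\frac{\alpha_j}{t}\geq\frac{r\,|\nu|}{\sqrt2\,r}=\sqrt{5/2}>1 .
\]
The cell $\del g(x)$ is the edge of $Q$ with normal $\nu$. Its lattice and $v_j$ together span a sublattice of index $\la v_j,\nu\ra>1$. So the mixed cell at $x$ is not split, a contradiction.
\end{proof}

\section*{Notational Index}
\renewcommand{\arraystretch}{1.3}
\begin{longtable}{p{0.22\textwidth}p{0.68\textwidth}}
\textbf{Notation}&\textbf{Meaning}\\ \hline
$\lin F$, $M_F$ & the linear space parallel to $F$ and its lattice points\\
$Q\preceq P$ & the normal fan of $P$ refines that of $Q$\\
$\Newt f$ & the Newton polytope of a tropical polynomial\\
$\del f(x)$ & the cell of $f$ selected by $x\in N_\R$\\
$\CS(f_1,\dots,f_m)$ & the regular subdivision of the Cayley sum defined by the $f_i$\\
$F(\kappa)$, $\sigma(\kappa)$ & the summands of a cell $\kappa$ of $\rho+\ve g$\\
$q_\kappa$ & the vertex of the derived subdivision inside $\kappa$\\
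$b_F$ & the center of the cell $F$ from Lemma \ref{lem:centers}\\
$Z_\Delta$, $Z_\Delta^0$ & the sheet of $\Delta$ and its rim\\
$\eta_\Delta$ & the displacement which gives $Z_\Delta$ integer slopes\\
\end{longtable}

\begin{thebibliography}{KKMS73}

\bibitem[ALPT18]{ALPT} K.~Adiprasito, G.~Liu, I.~Pak and M.~Temkin, \emph{Log smoothness and polystability over valuation rings}, arXiv:1806.09168.

\bibitem[ALT18]{ALT} K.~Adiprasito, G.~Liu and M.~Temkin, \emph{Semistable reduction in characteristic $0$}, arXiv:1810.03131.

\bibitem[Ber06]{Bertrand} B.~Bertrand, \emph{Asymptotically maximal families of hypersurfaces in toric varieties}, Geom. Dedicata \textbf{118} (2006); arXiv:math/0504482.

\bibitem[BB07]{BB} B.~Bertrand and F.~Bihan, \emph{Euler characteristic of real nondegenerate tropical complete intersections}, arXiv:0710.1222.

\bibitem[CS23]{CS} G.~Codenotti and F.~Santos, \emph{Unimodular covers of $3$-dimensional parallelepipeds and Cayley sums}, Comb. Theory \textbf{3} (2023).

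\bibitem[CLL26]{CLL} J.~Curtis, T.~Le and C.~Lowen, \emph{On smooth combinatorial products of simplices}, arXiv:2609.25181.

\bibitem[DRS10]{DRS} J.~A. De~Loera, J.~Rambau and F.~Santos, \emph{Triangulations: structures for algorithms and applications}, Springer, 2010.

\bibitem[Gr\"u03]{Grunbaum} B.~Gr\"unbaum, \emph{Convex polytopes}, second edition, Springer, 2003.

\bibitem[HH26]{HH} C.~Haase and K.~Huang, \emph{Smooth $3$-polytopes}, arXiv:2612.37894.

\bibitem[HPPS21]{HPPS} C.~Haase, A.~Paffenholz, L.~C. Piechnik and F.~Santos, \emph{Existence of unimodular triangulations---positive results}, Mem. Amer. Math. Soc. \textbf{270} (2021); arXiv:1405.1687.

\bibitem[HRS00]{HRS} B.~Huber, J.~Rambau and F.~Santos, \emph{The Cayley trick, lifting subdivisions and the Bohne--Dress theorem on zonotopal tilings}, J. Eur. Math. Soc. \textbf{2} (2000).

\bibitem[HS95]{HS} B.~Huber and B.~Sturmfels, \emph{A polyhedral method for solving sparse polynomial systems}, Math. Comp. \textbf{64} (1995).

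\bibitem[KKMS73]{KKMS} G.~Kempf, F.~Knudsen, D.~Mumford and B.~Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Mathematics 339, Springer, 1973.

\bibitem[Liu21]{Liu} G.~Liu, \emph{Unimodular triangulations of sufficiently large dilations}, arXiv:2112.04654.

\bibitem[McS34]{McShane} E.~J. McShane, \emph{Extension of range of functions}, Bull. Amer. Math. Soc. \textbf{40} (1934).

\bibitem[Stu94a]{StReal} B.~Sturmfels, \emph{On the number of real roots of a sparse polynomial system}, Fields Inst. Commun. \textbf{3} (1994).

\bibitem[Stu94b]{StViro} B.~Sturmfels, \emph{Viro's theorem for complete intersections}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{21} (1994).

\bibitem[Stu96]{StBook} B.~Sturmfels, \emph{Gr\"obner bases and convex polytopes}, University Lecture Series 8, American Mathematical Society, 1996.

\bibitem[Wal88]{Walker} J.~W. Walker, \emph{Canonical homeomorphisms of posets}, European J. Combin. \textbf{9} (1988).

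\end{thebibliography}
\end{document}
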